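\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\usepackage[colorlinks]{hyperref}

\begin{document}
\title[A bijection onto a nilpotent group]
{On a bijection between a finite group and a nilpotent group built from its Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite $p$-group $P$, let $P^*$ be $P$ if $P$ is abelian, $C_{|P|}$ if $P$ is generalized quaternion, and $C_{|P|/p}\times C_p$ otherwise. We prove that every finite group $G$, with Sylow subgroups $P_1,\dots,P_k$ for the distinct primes, has a bijection $f$ onto $P_1^*\times\dots\times P_k^*$ with $o(x)\mid o(f(x))$ for every $x$. We also prove a version for cosets of normal subgroups. A non-abelian Sylow subgroup cannot in general be kept unchanged.
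\end{abstract}

\maketitle

\section{\bf Introduction}

The list of element orders of a finite group is a coarse invariant, but it detects a good deal of structure. For instance, H.~Amiri, Jafarian Amiri and Isaacs \cite{AJI} showed that $\psi(G)=\sum_{x\in G}o(x)$ is largest, among groups of order $n$, for the cyclic group $C_n$. Such inequalities are best explained by a bijection. Write $G\preceq H$ if there is a bijection $f\colon G\to H$ with $o(x)\mid o(f(x))$ for all $x$.

Isaacs asked whether $G\preceq C_{|G|}$ always holds \cite[Problem 18.1]{Kh}. Ladisch \cite{La} proved this for solvable groups, and M.~Amiri \cite{Am1} published an affirmative answer in general. The strongest refinement known to us is \cite[Theorem 1.3]{Am2}. There the factor $C_{|P|}$ is replaced by $C_{|P|/p}\times C_p$ for every Sylow $p$-subgroup $P$ which is neither cyclic nor generalized quaternion. In another direction, Cameron and Dey \cite{CD} proved that $G\preceq N\times G/N$ when $N$ is an abelian normal Hall subgroup. These results lead to the following question.

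\begin{que}\label{q}
{\it Let $P_1,\dots,P_k$ be Sylow subgroups of $G$, one for each prime divisor of $|G|$. Is $G\preceq P_1\times\dots\times P_k$?}
\end{que}

The answer is negative in general (Proposition \ref{ex}). We show that only the non-abelian Sylow subgroups need to be changed. For a $p$-group $P$ put
\[
P^*=\begin{cases}P&\text{if $P$ is abelian},\\ C_{|P|}&\text{if $P$ is generalized quaternion},\\ C_{|P|/p}\times C_p&\text{otherwise},\end{cases}
\]
and put $G^*=P_1^*\times\dots\times P_k^*$.

\begin{thm}\label{main}
Every finite group satisfies $G\preceq G^*$. More generally, let $C$ be a coset of a normal subgroup $N$ of $G$, and let $\pi$ be the set of primes not dividing the order of $C$ in $G/N$. Then there is a bijection $f\colon C\to N^*$ with $o(x)_\pi\mid o(f(x))$ for all $x\in C$.
\end{thm}

This contains the results just quoted. It answers Question \ref{q} for all groups with abelian Sylow subgroups. At each prime with an abelian Sylow subgroup the factor is best possible, since $G$ may be nilpotent. For example, if $P=(C_{p^2})^r$ with $r\ge2$, then $x^p=1$ has $p^r$ solutions in our factor and $p^2$ solutions in that of \cite{Am2}.

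Our proof uses the classification of finite simple groups, and no result of \cite{Am1,Am2}. The reason for avoiding them is that the construction in Theorem 2.8 of the arXiv version of \cite{Am1} fails for $A_4$. It sends the three involutions onto a coset of $C_3$ in $C_{12}$, which leaves six elements of order divisible by $3$ for eight elements of order $3$.

We write $n_\pi$ and $x_\pi$ for the $\pi$-parts of an integer $n$ and an element $x$, and $o(C)$ for the order of a coset in the quotient group. ``Quaternion'' means generalized quaternion. Random elements are uniformly distributed.

{\bf Proof Outline:}
We restate the problem as a family of inequalities, using Hall's marriage theorem. Induction along a chief series, as in \cite{La}, reduces it to cosets of simple groups. Alternating groups are treated by removing a cycle, and sporadic groups by data from \cite{At}. For groups of Lie type we use Shintani descent and counting in maximal tori, in the spirit of \cite{IKS}. The defining characteristic is handled by splitting the count over centralizers, a device also used in \cite{Am1}.

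Standard facts about finite groups and simple groups can be found in \cite{Hu} and \cite{GLS}.

\section{Results}

We need the theorem of Frobenius in the form given by P.~Hall \cite{Ha}.

\begin{thm}\label{frob}
If $H\trianglelefteq G$, the number of solutions of $x^d=1$ in a coset of $H$ is divisible by $\gcd(d,|H|)$.
\end{thm}

Let $g$ be a random element of a finite set $C$, and let $\pi$ be a finite set of primes. A \emph{scale} at $p\in\pi$ is a finite chain of pairs $(E,w)$, increasing in both entries, where $E\subseteq C$ and $0<w\le1$. We call $w$ the \emph{weight} of $E$. The scales are \emph{realizable} if $g$ can be coupled with independent uniform variables $U_p\in[0,1)$ so that
\[
U_p<w\ \Longrightarrow\ g\in E
\]
for every $p$ and every member $(E,w)$ of the scale at $p$.

Let $\lambda_p(g)$ be the largest weight of a member at $p$ not containing $g$, or $0$ if there is none. The weights cut $[0,1)^\pi$ into half-open boxes. A \emph{down-set} is a union $D$ of such boxes which is closed under decreasing coordinates. We write $g\in D$ when $(\lambda_p(g))_p\in D$.

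\begin{lem}\label{hall}
(i) The scales are realizable if and only if every down-set $D$ satisfies
\begin{equation}\label{H}
\Pr(g\in D)\ge\vol D.
\end{equation}

(ii) Let $C\to\bar C$ have fibres of equal size, and let $(\bar E_{p,i},\alpha_{p,i})$ be realizable scales on $\bar C$. Let $(E_{p,i},\beta_{p,i})$ be scales on $C$. Suppose that on the fibre over each $\bar c$, the members with $\bar c\in\bar E_{p,i}$ are realizable. Then the scales $(E_{p,i},\alpha_{p,i}\beta_{p,i})$ are realizable on $C$.
\end{lem}

\begin{proof}
(i) We need a coupling with $\lambda_p(g)\le U_p$ for all $p$. Apply the weighted marriage theorem to the elements and the boxes.

(ii) Couple first on $\bar C$, with variables $U'_p$, and then on the fibre, with new variables $U''_p$. For fixed $p$ the rectangles $[0,\alpha_{p,i})\times[0,\beta_{p,i})$ are nested. So a measure-preserving map $(U'_p,U''_p)\mapsto U_p$ takes them to initial intervals.
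\end{proof}

For a $p$-group $P$ and $a\ge0$, let $w_a(P)$ be the proportion of solutions of $x^{p^a}=1$ in $P^*$.

\begin{lem}\label{mono}
If $Q\le P$, the proportion of solutions of $x^{p^a}=1$ in $Q$ is at least $w_a(Q)$, and $w_a(Q)\ge w_a(P)$.
\end{lem}

\begin{proof}
Every subgroup of order $p^a$ consists of solutions. If $Q$ is neither cyclic nor quaternion, it contains $C_p\times C_p$, and every overgroup of this of order at most $p^{a+1}$ consists of solutions. This gives the first claim. The second is clear for abelian $P$. If $P$ is non-abelian and $Q<P$, then $w_a(Q)\ge\min(1,p^a/|Q|)\ge w_a(P)$.
\end{proof}

\begin{lem}\label{layer}
Let $V$ be a normal $p$-subgroup of $G$, let $g\in G$, and put $x=g_p$, $y=g_{p'}$. Up to $V$-conjugacy, a random element of $gV$ has $p'$-part $y$, and its $p$-part is uniform in $xC_V(y)$.

Suppose also that $V$ is abelian, and that a normal subset $\Omega$ of $G$ meets $xV$ in a coset of a subgroup $V_0$. Then this $p$-part lies in $\Omega$ with probability at least $|V_0|/|V|$.
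\end{lem}

\begin{proof}
The $p'$-elements of $yV$ are $V$-conjugate, which gives the first statement. The coset $\Omega\cap xV$ is $y$-invariant. By coprime action it meets $xC_V(y)$ in a coset of $C_{V_0}(y)$, and $|C_V(y):C_{V_0}(y)|\le|V:V_0|$.
\end{proof}

We shall prove the next two statements together.

\begin{thm}\label{gen}
Let $C$ be a coset of $N\trianglelefteq G$, and let $\pi$ consist of the prime divisors of $|N|$ not dividing $o(C)$. Let $Z\le Z(N)$ be a normal $\pi$-subgroup of $G$ of squarefree order. For $p\in\pi$ and $P\in{\rm Syl}_p(N)$, give $\{g:o(g_p)\le p^a\}$ the weight $w_a(P)$. If $p\mid|Z|$, also give $\{g:g_p\in Z\}$ the weight $p/|P|$. These scales are realizable on $C$.
\end{thm}

\begin{prop}\label{simple}
Let $K$ be quasisimple with centre $Z$, let $S=K/Z$, and let $C$ be a coset of $S$ in $\Aut(K)$. Let $\pi$ consist of the prime divisors of $|S|$ not dividing $o(C)$. Suppose that $Z$ is a $\pi$-group of squarefree order. Then the following scales are jointly realizable on $C$.

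(i) For $p\in\pi$, the set $\{g:g_p=1\}$ has weight $1/|S|_p$. For $a\ge1$, the set of $g$ such that $g_p$ has a preimage in $K$ of order dividing $p^a$ has weight $w_a(P)$, where $P\in{\rm Syl}_p(K)$.

(ii) Call an odd prime $r$ \emph{extra} if $o(C)_r=r$ and $S$ has non-trivial cyclic Sylow $r$-subgroups. For such $r$ and $a\ge1$, the set $\{g:o(g_r)\le r^a\}$ has weight $\min(1,r^a/|S|_r)$.
\end{prop}

By Lemma \ref{mono}, the scales defined as in (i) are realizable on every nilpotent subgroup of $S$.

\begin{rem}\label{lift}
Let $p\mid|Z|$, so that the Sylow $p$-subgroups of $S$ are not cyclic. The scale at $p$ for $K$ is implied by that for $K/Z_p$ if $P$ is quaternion, or if every $g_p$ of order $p$ has a preimage of order $p$. The $p$-th power of a $p$-element above $g_p$ depends only on $g_p$. Hence the second condition holds if $p$ is odd and these $g_p$ are real, and also if $C$ acts non-trivially on $Z_p$.
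\end{rem}

For $S$ of Lie type, write $S=X^F/Z(X^F)$, where $X$ is a simple, simply connected algebraic group and $F$ is a Steinberg endomorphism. The next lemma is a form of Shintani descent \cite{Sh}.

\begin{lem}\label{desc}
There are a Steinberg endomorphism $\sigma$, an algebraic automorphism $\tau$ of finite $\pi'$-order commuting with $\sigma$, and a $\pi'$-number $e$ with $F\in\sigma^e\langle\tau\rangle$, such that the following holds. Let $S_0$ be the image of $X^\sigma$ in $\Aut(X)$, and $C_0=S_0\tau$. Random elements $g\in C$ and $g_0\in C_0$ can be coupled so that:

(i) $o(g)=e\cdot o(g_0)$;

(ii) $g_\pi$ and $(g_0)_\pi$ have preimages in $X^F$ and $X^\sigma$ which generate $X$-conjugate subgroups;

(iii) $C_{X^F}(g)$ and $C_{X^\sigma}(g_0)$ are $X$-conjugate.

If $e=1$ we may take $\sigma=F$ and $C_0=C$.
\end{lem}

\begin{proof}
By \cite[2.5.4]{GLS}, a $\pi'$-element of $C$ is induced by a bijective endomorphism $\theta$ of $X$ commuting with $F$, and $\langle F\rangle$ is the kernel of the action of $\Lambda=\langle\theta,F\rangle$ on $S$. Modulo algebraic automorphisms, $\Lambda$ is infinite cyclic. So a substitution from ${\rm GL}_2(\mathbb Z)$ changes $(\theta,F)$ into a pair $(\tau,\sigma)$ as stated.

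In $X\rtimes\Lambda$, the same substitution maps the commuting pairs $(a,b)\in X\theta\times XF$ bijectively and $X$-equivariantly onto the commuting pairs $(a',b')\in X\tau\times X\sigma$. By the Lang--Steinberg theorem, the $X$-orbits on these two sets correspond to the $X^F$-classes in $X^F\theta$ and the $X^\sigma$-classes in $X^\sigma\tau$. The stabilizers are the centralizers. Hence corresponding classes have equal probability, and (iii) holds.

Finally, $\langle a,b\rangle=\langle a'\rangle\times\langle b'\rangle$, and $\langle a'\rangle$ embeds with index $e$ in the cyclic group $\langle a,b\rangle/\langle b\rangle$. This gives (ii). The same computation with the induced automorphisms gives (i).
\end{proof}

An extra prime $r$ can only come from field automorphisms. So $e_r=r$ and $r\nmid o(C_0)$, and the scale at $r$ asks that $o((g_0)_r)\le r^{a-1}$ with weight $r^a/|S|_r$. By Gross \cite{Gr}, an automorphism of $S$ of $r$-power order which centralizes a Sylow $r$-subgroup is inner. Hence an $r$-subgroup centralized by an automorphism whose order in $\Out(S)$ is divisible by $r$ has order at most $|S|_r/r$, and so meets these weights. After descent we can therefore treat extra primes as members of $\pi$.

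\begin{lem}\label{dih}
Let $K=S$ be $A_7$ or ${\rm PSL}_2(q)$ with $q$ odd, let $o(C)$ be odd, and put $m=|S|_2$. Let $E'=\{g:g_2=1\}$, with one involution added if $C=S$. Then Proposition \ref{simple} holds, even when $E'$ is inserted with weight $2/m$.
\end{lem}

\begin{proof}
Give $\{g:g_2=1\}$ the weight $2/m$. We prove \eqref{H}, except when $C=S$ and $D$ contains no element other than $1$. This suffices. Indeed, for the scale in the statement, a down-set containing only $1$ has volume at most $1/|S|$. One containing only $1$ and the added involution has volume at most $2/|S|$.

In $A_7$, the elements of orders $2,3,5,7$ have proportions $\frac1{24},\frac5{36},\frac15,\frac27$. If $D$ omits some element, then $\vol D\le\frac12$. This settles the case where $D$ contains the orders $3$, $5$ and $7$. Otherwise $\vol D\le\frac15$, which settles the case where $D$ contains the order $5$ or $7$. In the remaining case $\vol D\le\frac1{35}<\frac1{24}$.

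For ${\rm PSL}_2(q)$ in characteristic $p$, descend to ${\rm PSL}_2(q_0)$, where $q=q_0^e$. The $p'$-part of a random element is uniform in a cyclic subgroup of order $(q_0+1)/2$ or $(q_0-1)/2$, each with probability $\frac12$. These subgroups have $2$-part at most $m/2$, so they meet the weights. Let $b$ be the average of their proportions in $D$. If $p\notin\pi$, or if $D$ contains the elements of order $p$, then $\Pr(g\in D)=b\ge\vol D$.

Otherwise $\Pr(g\in D)=b-2/q_0$ and $\vol D\le b/q$. We always have $b\ge2q_0/(q_0^2-1)$, which suffices if $e>1$. If $e=1$ and $D$ contains a non-identity element, then $b\ge\frac1{q-1}+\frac2{q+1}\ge\frac2{q-1}$, which suffices too.
\end{proof}

\begin{prop}\label{red}
If Proposition \ref{simple} holds for all non-abelian composition factors $S$ of $N$, then Theorem \ref{gen} holds for $N$.
\end{prop}

\begin{proof}
We may assume that $G=\langle C\rangle$. Take a $G$-chief series of $N$ through $Z_{2'}$, $O_{2'}(N)$ and $ZO_{2'}(N)$. Further terms are prescribed in Case 3.

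For each member $(E,w)$ at $p$ we choose a normal set $\Omega$ of $p$-elements such that $g_p\in\Omega$ implies $g\in E$. We also choose a weight $\beta_V$ for each factor $V=L/M$, with $\prod\beta_V\ge w$. All choices will increase along the scale. Let $\bar\Omega$ be the image of $\Omega$ in $G/M$. By Lemma \ref{hall}(ii), it is enough to realize the events $g_p\in\bar\Omega$, with weights $\beta_V$, on each coset of $V$. Here we consider only those $\Omega$ whose image in $G/L$ contains the $p$-part of the coset.

If $p\nmid|V|$, the event is certain by Sylow's theorem. For the same reason we may define $\Omega$ modulo $O_{p'}(N)$. So when discussing $p$ we assume that $O_{p'}(N)=1$.

An abelian factor involves only one prime, and we apply Lemma \ref{layer} to it. Now let $V=S^k$. For each cycle of $g$ on the simple factors, of length $j$ say, $g^j$ induces on one factor a random element of a coset of $S$ in $\Aut(S)$. Different cycles are independent. If $g_p$ induces an inner automorphism of $V$, then $p$ divides neither $j$ nor the order of that coset. So Proposition \ref{simple} and Lemma \ref{hall}(ii) realize, jointly for all such $p$, the conditions
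\begin{equation}\label{comp}
\text{every component of $g_p$ satisfies a condition of weight $w$}
\end{equation}
with weight $w^k$. For each $p$, the conditions may refer to one $G$-invariant central extension by $C_p$. We take for $K$ the common cover of the non-split ones.

{\bf Case 1.} $P$ is abelian. Let $\Omega=\{x:x^{p^a}=1\}$ and $T=\Omega\cap P$, and put $\beta_V=|\bar T\cap V|/|V|_p$. The product of these weights is $w_a(P)$. We have $\bar\Omega\cap\bar P=\bar T$, so Lemma \ref{layer} applies to the abelian factors. By \cite[Theorem 2.1]{KS}, $O^{p'}(N)$ is a direct product of an abelian $p$-group and simple groups. So at a non-abelian factor the condition is \eqref{comp}, with components of order at most $p^a$.

\smallskip
Before the other cases, consider a factor $V=L/M$ and $1\le p^b\le|V|_p$. Put $p^c=p^b|M|_p$, and let $\Gamma_c$ be the set of $p$-elements $x\in L$ with $x^{p^b}\in M$. For $\Gamma_c$ we can use the weights $1/|V'|_p$ at factors $V'$ above $V$, then $p^b/|V|_p$ at $V$, and $1$ below. Their product is $p^c/|P|$, and the elements of $\Gamma_c$ have order at most $p^c$. These sets deal with $a=0$, with the member defined by $Z$, and with quaternion $P$.

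Suppose that a term $L$ of the series has a non-cyclic Sylow $p$-subgroup $R$. If $p^{a+1}\ge|R|$, the elements of $\Gamma_{a+1}$ have order at most $p^a$. So only the values $a\ge1$ with $p^{a+1}<|R|$ remain. For these we take $\Omega=\{x\in L:x^{p^a}=1\}$, with weights $1/|V'|_p$ above $L$. We must obtain total weight $p^{a+1}/|R|$ inside $L$.

{\bf Case 2.} $P$ is non-abelian and $p$ is odd. Take $L$ minimal, let $V=L/M$, and let $Y$ be a Sylow $p$-subgroup of $M$, which is cyclic. By \cite{KS}, either $Y\trianglelefteq M$ and $C_M(Y)=Y$, or $S_1=O^{p'}(M)$ is non-abelian simple and $C_M(S_1)=1$.

(a) Suppose that $Y\trianglelefteq M$ and $V$ is abelian. Then $C_L(Y)$ is a $p$-group and $L/C_L(Y)$ is abelian, so $R\trianglelefteq L$. As $R'$ is cyclic, $R$ is regular \cite[III.10.2]{Hu}. Hence $\Omega$ is a normal subgroup of order at least $p^{a+1}$, and Lemma \ref{layer} applies.

(b) Suppose that $Y\trianglelefteq M$ and $V=S^k$. If $Y=1$, then \eqref{comp} gives the required weight. Let $|Y|=p^z>1$. Then $C_L(Y)$ is a central extension of $V$ by $Y$, and it contains $R$. Put $b=\max(1,a-z+1)$. At $V$, require every component to have a preimage whose $p^b$-th power lies in $Y^p$. This has weight at least $p^b/|V|_p$, whether or not the extension by $Y/Y^p$ splits. Preimages of different components commute, so the resulting coset of $Y$ meets $\Omega$ in a coset of $\Omega\cap Y$. By Lemma \ref{layer}, the factors in $Y$ contribute $\min(1,p^{a-z})$. The total is $p^{a+1}/|R|$.

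(c) Suppose that $S_1$ is simple. If $C_L(S_1)\ne1$, then $C_L(S_1)\cong V$ and $R\le S_1\times C_L(S_1)$. The two factors give
\[
\min(1,p^a/|Y|)\cdot\min(1,p^a/|V|_p)\ge p^{a+1}/|R|.
\]
Otherwise $L\le\Aut(S_1)$, and $V$ has order $p$ and is induced by a field automorphism. Use weight $1$ at $V$ and $p^a/|Y|$ at $S_1$. This is allowed by Proposition \ref{simple}(i) if $g_p\in S_1$, and by Proposition \ref{simple}(ii) if not.

{\bf Case 3.} $p=2$, and $P$ is neither abelian nor quaternion. Let $Q=O_2(N)$. If $Q$ is neither cyclic nor quaternion, take $L=Q$ and treat it in one step by Lemmas \ref{mono} and \ref{layer}. So assume that $Q$ is cyclic or quaternion.

Suppose that some component of $N$ has non-quaternion Sylow $2$-subgroups. Let $L$ be generated by its $G$-conjugates and $Z_2$, and apply Case 2(b) with $Y=Z(L)$. The extension by $Y/Y^2$ does not have quaternion Sylow subgroups. Indeed, by the Gorenstein--Walter theorem the simple groups with dihedral Sylow $2$-subgroups are those of Lemma \ref{dih}, and their multipliers have $2$-part $2$.

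We may now assume that every component is ${\rm SL}_2(q)$ with $q$ odd, or $2.A_7$. Call the components \emph{pieces}. If $|Q|\ge4$, also call one characteristic subgroup $C_4$ or $Q_8$ of $Q$ a piece. There is at least one piece, since $F^*(N)$ contains its centralizer. Distinct pieces commute, and all contain the involution $z$ of $Q$.

(a) Suppose that there are at least two pieces. Let $L$ be their product, and treat $L/\langle z\rangle$ in one step. It is a direct product of factors $V_j$, one for each $g$-orbit of pieces. Couple these factors independently, and put $n_j=|V_j|_2$. The conditions at odd primes follow as before. It suffices to bound the probabilities at $2$ conditionally on the variables at odd primes, since $U_2$ can then be chosen independent of them.

If there is only one orbit, it has length greater than $1$, and Proposition \ref{simple} already gives enough weight. Otherwise, the $j$-th component of $g_2$ has order at most $2^b$ with conditional probability at least $\min(1,2^b/n_j)$. Taking $b=a-1$ settles $a\ge2$.

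For $a=1$, let $\alpha_j/n_j$ and $\alpha'_j/n_j$ be the conditional probabilities that a preimage of the $j$-th component has square $1$ and $z$, respectively. Then $\alpha_j\ge1$ and $\alpha_j+\alpha'_j\ge2$, so $\alpha_1\alpha_2+\alpha'_1\alpha'_2\ge2$. Hence $g_2^2=1$ with conditional probability at least $2/\prod n_j=4/|R|$.

(b) Suppose that the only piece lies in $Q$. As $P\ne Q$, we have $Q=Q_8$ and $N={\rm GL}_2(3)$. Take $L=N$, with weight $1$ on $N/Q$ and $2^a/8$ on $Q$, treated in one step. If $g_2\in Q$, Lemmas \ref{mono} and \ref{layer} apply. Otherwise $g_{2'}$ centralizes $Q$, and half of the coset $g_2Q$ consists of involutions.

(c) Suppose that the only piece is a component $K$. Then $N/K$ embeds in the abelian group $\Out(K)$. Choose an involution $t\in P\setminus K$, and treat $L=K\langle t\rangle\trianglelefteq G$ in one step. A coset of $L$ of odd order consists of two cosets of $K$. Use the one of even order for $U_2\ge\frac12$, where there is no condition at $2$. On the other, combine Lemma \ref{dih} with the factor $\langle z\rangle$, using $E'$ for $a=1$.

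This gives the required weights, with one defect. If the coset is $Ky$, where $y$ has odd order and centralizes $K$, then two elements $k^{\pm1}y$ with $o(k)=4$ have been counted for $a=1$. Here $y$ centralizes $L$, and we exchange these two elements with $ty$ and $tzy$. The conditions at odd primes are unaffected.
\end{proof}

From now on, let $(K,C)$ be a counterexample to Proposition \ref{simple} with $|S|$ minimal. By Proposition \ref{red}, Theorem \ref{gen} holds whenever the non-abelian composition factors of $N$ have order less than $|S|$. In particular it holds for the preimage in $K$ of every proper subgroup of $S$.

\begin{lem}\label{alt}
$S$ is not $A_n$ with $n\ge9$.
\end{lem}

\begin{proof}
Let $l\in\{n-1,n\}$ be such that the $l$-cycles lie in $C$. The cycle of $g$ through the point $1$ has each length $k\le n-2$ with probability $1/n$, and length $l$ with probability $2/n$. Given a cycle of length $k\le n-2$, the rest $h$ of $g$ is uniform in a coset of $A_{n-k}$.

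Put $s_p(j)=(j!)_p$, except that $s_2(j)=(j!)_2/2$ for $j\ge8$. Let $\mathcal B_j$ be the set of integer vectors $(v_p)_{p\le n}$ with $0\le v_p<s_p(j)$. We must couple $g$ with a random $v\in\mathcal B_n$ so that $v_p\ge s_p(n)\lambda_p(g)$ for $p\in\pi$. By Theorem \ref{gen}, $h$ can be coupled with a random $v'\in\mathcal B_{n-k}$ so that $v'_p\ge s_p(n)\lambda_p(h)$ for odd $p$, and also for $p=2\in\pi$ if $h$ is even. The larger value of $s_2(j)$ for $j\le7$ allows for the quaternion Sylow subgroups of $2.A_j$.

Let $m_p$ be the largest power of $p$ not exceeding $n$ if $p^2\le n$, and let $m_p=1$ otherwise. Then $s_p(n)\lambda_p\le m_p$. Say that $v$ \emph{admits} $k$ if $v_p\ge m_p$ for all $p\in\pi$ dividing $k$. A \emph{$k$-fibre} is a fibre of the reduction map $\mathcal B_n\to\mathcal B_{n-k}$, and reduction does not increase coordinates. So it suffices to divide the mass of $\mathcal B_n$ among the labels $1,\dots,n-2,l$ in such a way that each point admits its labels, and each $k\le n-2$ receives the fraction $1/n$ of every $k$-fibre.

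The proportion of a $k$-fibre on which $v_p<m_p$ is at most
\[
\eta_p(k)=\max(m_p,s_p(n-k))/s_p(n).
\]
We claim that
\begin{equation}\label{feas}
\sum_{p\mid k}\eta_p(k)\le\frac{n-k}n\qquad(2\le k\le n-2).
\end{equation}
The left side is at most $1/k$ for prime $k$, at most $\frac18+\frac19$ for $k=4,6$, and at most $\frac19$ for $k=8,9$. For $n\ge12$ and composite $k\ge8$ it is at most $\frac1n+\frac1{2k}$, because $\sum_{p^2\le n}m_p/s_p(n)\le\frac1n$ and $\sum_{p\mid k}\gcd(2,p)/(k!)_p\le\frac1{2k}$. These bounds give \eqref{feas}.

Let $B$ be the set of points not admitting $l$. Let $B_k$ consist of those $v\in B$ for which $k$ is the largest admitted label not exceeding $n-2$. Assign the labels in increasing order. For label $1$, use the lowest of the $n$ points of each $1$-fibre. This covers $B_1$, since $m_p\le s_p(n-1)$. It also uses at least the fraction $1/n$ of every downward closed subset of a $k$-fibre.

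At step $k\ge2$, exactly $(k-1)/n$ of each $k$-fibre has been used. By \eqref{feas} there is enough remaining mass admitting $k$, and we use the mass of $B_k$ first. All of $B_k$ is then used, provided that it lies in a downward closed set of density at most $1/(n-1)$ in each $k$-fibre. If this holds for all $k$, what is left admits $l$, and we are done.

{\bf Case 1.} $2\le k\le(n-2)/2$. If $B_k\ne\emptyset$, its points do not admit $2k$. So $2\in\pi$, $k$ is odd, and $v_2<m_2$ on $B_k$. They do admit $k^2$, so $k^2\ge n-1$. By Sylvester's theorem, a prime $t>k$ divides $n(n-1)\cdots(n-k+1)$. Either $t\le n-2$ or $t=l$, so $v_t=0$ on $B_k$. As $\eta_2(k)\le1/(k-1)$, the density is at most $1/((k-1)(k+2))\le1/(n-1)$.

{\bf Case 2.} $k\ge(n-1)/2$. The density of $B$ is at most $\sum\eta_p(k)$, summed over the odd primes $p\mid l$. Counting multiples of $p$ in $(n-k,n]$ gives $\eta_p(k)\le p^{-\lceil l/2p\rceil}$. So the sum is at most $1/l$, unless $l$ is $12$, $15$ or twice a prime.

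For $l=12$ and $l=15$ the interval contains $9$, so $\eta_3(k)\le\frac1{27}$ and $\eta_3(k)\le\frac1{81}$ respectively, which suffices. For $l=2p$ the density is $p^{-2}$, unless $k=p$, or $k=p+1$ and $n=2p+1$. In the first case $B_k$ is empty. In the second there is a prime $t$ with $p+1<t<2p$, and the conditions $v_p=v_t=0$ have density at most $1/(pt)$.
\end{proof}

\begin{lem}\label{spor}
$S$ is not $A_7$, $A_8$, ${}^2F_4(2)'$ or a sporadic group.
\end{lem}

\begin{proof}
All class data below are from \cite{At}. In those of these groups which have a triple cover, the elements of order $3$ are real. By Remark \ref{lift} we may assume that $|Z|\le2$. Lemma \ref{dih} and the same remark settle $C=S=A_7$.

We have $\lambda_p(g)\le o(g_p)/|S|_p$, and $\lambda_p(g)=1/|S|_p$ if $o(g_p)=p\nmid|Z|$. The table gives a number $\vartheta$ such that $1-\prod_p(1-\lambda_p(g))\le\vartheta$ for all $g\in S$ whose order is not an odd prime. It also gives the proportions $a_r$ of elements of order $r$, for the largest prime divisors $r$ of $|S|$ in decreasing order.
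\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll|lll}
S&\vartheta&a_r&S&\vartheta&a_r\\\hline
A_8&.29&\frac27,\frac1{15}&Co_3&.15&\frac2{23},\frac1{11}\\
{}^2F_4(2)'&.05&\frac2{13}&Co_2&.15&\frac2{23},\frac1{11}\\
M_{11}&.5&\frac2{11},\frac15&Co_1&.1&\frac2{23},\frac1{156},\frac1{66}\\
M_{12}&.23&\frac2{11},\frac1{10}&He&.08&\frac2{17}\\
M_{22}&.13&\frac2{11}&Ru&.15&\frac2{29},\frac1{52}\\
M_{23}&.29&\frac2{23},\frac2{11},\frac17&O'N&.21&\frac2{31},\frac3{19}\\
M_{24}&.23&\frac2{23},\frac1{11},\frac1{21},\frac1{60}&Fi_{22}&.15&\frac2{13}\\
J_1&.47&\frac3{19},\frac1{11},\frac17,\frac1{15},\frac1{30}&Fi_{23}&.18&\frac2{23},\frac1{17},\frac1{39},\frac1{22}\\
J_2&.08&\frac17&Fi_{24}'&.1&\frac2{29},\frac2{23}\\
J_3&.21&\frac2{19},\frac2{17}&HN&.15&\frac2{19},\frac1{22}\\
J_4&.32&\frac3{43},\frac3{37},\frac3{31},\frac1{29},\frac1{23}&Ly&.16&\frac3{67},\frac2{37},\frac5{31}\\
HS&.12&\frac2{11}&Th&.08&\frac2{31},\frac1{19}\\
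McL&.15&\frac2{11}&B&.1&\frac2{47},\frac2{31}\\
Suz&.15&\frac2{13}&M&.06&\frac2{71},\frac2{59}
\end{array}
\]

Let $D$ violate \eqref{H}. Let $\rho$ be the set of $r\in\pi$ such that $o(g_\pi)=r$ for some $g\in C$, but for no $g\in D$. Then $\vol D\le1/|S|_\rho$. By Theorem \ref{frob}, $D$ must omit some $\rho'$-element $g_1$ of $C$. The order of $(g_1)_\pi$ is not an odd prime, so
\begin{equation}\label{sp}
\vol D\le\vartheta/|S|_\rho.
\end{equation}

{\bf Case 1.} $C=S$. If $\rho$ contains all odd primes in $\pi$, then \eqref{H} follows by counting in a Sylow $2$-subgroup. Otherwise let $r$ be the largest prime in $\pi\setminus\rho$, and let $r_1$ be the largest prime in $\pi$. The centralizer orders show that for every odd $r<r_1$ there is an element $x$ of order $r$ with
\[
\vartheta\,|C_S(x)|\le\prod_{t>r}|S|_t,
\]
where $t$ runs over primes. So \eqref{sp} forces $r=r_1$. The table shows that $a_{r_1}\ge\vartheta/|S|_t$ for every $t\in\pi$, so $\rho$ is empty.

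The listed proportions add up to at least $\vartheta$, except for $M_{11}$ and $Ru$. For these we get $\vol D>\frac14$ and $\vol D>.08$ respectively. Then $D$ can omit only elements of order $8$, respectively $14$. Hence $\Pr(g\in D)\ge\frac34>\vartheta$, a contradiction.

{\bf Case 2.} $C\ne S$. The odd part of $o(g_1)$ is composite. So $S$ is one of $J_3$, $HS$, $Suz$, $He$, $O'N$, $Fi_{22}$, $HN$, $Fi_{24}'$. In each of these cosets the $\{2,3\}$-elements have proportion at least $\vartheta$, so $D$ omits one of them.

If $3\notin\rho$, the omitted element has order divisible by $9$, and $\vol D\le\exp(S)_3/|S|_3$. But in each coset containing such an element, the elements whose order has odd part $1$ or $3$ have at least this proportion.

If $3\in\rho$, the odd part of $o(g_1)$ is composite and prime to $3$. Then it is $35$, and $S=Fi_{24}'$. Now $5\notin\rho$, so $\Pr(g\in D)\ge1/907200>3^{-16}\ge\vol D$.
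\end{proof}

\begin{lem}\label{lie}
$S$ is not of Lie type.
\end{lem}

\begin{proof}
The groups ${\rm PSL}_4(2)$ and ${}^2F_4(2)'$ have been treated. We regard ${\rm PSL}_2(4)$, ${\rm PSL}_3(2)$, ${\rm PSU}_4(2)$, ${\rm Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as groups in their other characteristic. Let $p$ be the characteristic. By Lemma \ref{dih} and Remark \ref{lift}, $2\notin\pi$ if $S={\rm PSL}_2(q)$ with $q$ odd.

The $p'$-part of the multiplier of $S$ is $Z(X^F)$. By Remark \ref{lift} we may assume that $p\nmid|Z|$ for ${\rm PSL}_2(9)$, and also for ${\rm PSL}_3(4)$ and ${}^2B_2(8)$, which have one class of involutions. The list of exceptional multipliers \cite[\S6.1]{GLS} then shows that $p\mid|Z|$ implies $e=1$ in Lemma \ref{desc}.

Suppose that $\tau$ is inner and $e>1$. Then $X^\sigma$ is a proper subgroup of $X^{\sigma^e}$, which is conjugate to $X^F$. So Theorem \ref{gen} and Lemmas \ref{mono} and \ref{desc} give the result. Hence $e=1$ if $\tau$ is inner.

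Suppose that $\tau$ is outer, and induces a graph automorphism of order $r_0$. Then $o(C_0)$ is a power of $r_0$, and $\tau$ has no non-trivial fixed point on $Z(X)_{r_0'}$. By Remark \ref{lift}, we may assume that the scales away from $p$ depend only on orders. By Lemma \ref{desc}(iii), every $\pi$-subgroup of $S_0$ centralized by an element of $C_0$ is isomorphic to a subgroup of $S$ centralized by an element of $C$. So its Sylow subgroups meet the weights. This is all that we use about the weights away from $p$. At $p$ we may use the larger weights of $S_0$. With this understood, we write $S,C,F$ for $S_0,C_0,\sigma$.

Let $X$ have rank $\ell$, Weyl group $W$, Coxeter number $h$ and $\nu$ positive roots. Write $|S|_p=q^\nu$, so that $q$ is irrational for Suzuki and Ree groups. Unipotent elements have order at most the least power of $p$ which is at least $h$ \cite{Te}. Let $m$ be this power if $p<h$, and let $m=1$ otherwise. Then $\lambda_p\le\varepsilon$, where $\varepsilon=m/q^\nu$.

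We use the following averaging formula in the adjoint group $Y$. Let $W_1\le W$ be the subgroup fixed by the graph automorphism induced by $\tau$. For $w\in W_1$, let $T_w$ be an $F$-stable maximal torus of type $w$. Let $t_w\in Y^F\tau$ normalize $T_w$ and a Borel subgroup containing it. \emph{Up to conjugacy, the semisimple part of a random element of $Y^F\tau$ is distributed as that of a random element of $T_w^Ft_w$, with $w\in W_1$ random.} For inner $\tau$, this follows from Steinberg's theorem that a connected reductive group has as many $F$-stable maximal tori as $F$-fixed unipotent elements \cite{St}. In general it follows from \cite[\S\S2, 4]{DM}: the constant function $1$ is the average of the Deligne--Lusztig inductions of $1$ from these cosets, and induction commutes with multiplication by class functions of the semisimple part.

We may restrict this formula to $C$. Indeed, each $T_w^Ft_w$ meets all cosets of $S$ in $Y^F\tau$ equally. The semisimple part determines the coset unless $p=r_0$, and in that case all the cosets are conjugate.

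Thus the $(\pi\setminus\{p\})$-part of $g$ is, up to conjugacy, uniform in an abelian group $A_w$ with $w$ random. Here $A_w$ is the $\pi$-part of $C_{T_w\cap S}(t_w)$. The scales away from $p$ are realizable on each $A_w$. In particular $p\in\pi$. Let $D$ be a minimal down-set violating \eqref{H}.

{\bf Case 1.} The slice $D'$ of $D$ at $U_p=\varepsilon$ is not empty.

First let $\tau$ be inner and $X$ of type $A_1$, $A_2$ or $C_2$. Condition on the semisimple part $s$ of $g$. If $s=1$ then $g\in D$. If $s\ne1$, its centralizer has at most $q^\nu$ unipotent elements, all of order at most $p$. So the weights at $p$ are met conditionally on $s$. Averaging over $s$ gives \eqref{H}.

In the other cases, put $\delta=\vol D'$, so that $\vol D\le\delta+\varepsilon(1-\delta)$. The proportion $b_w$ of $A_w$ in $D'$ is at least $\delta$. Suppose that two types, each of probability at least $\omega$, give groups $A_1,A_2$ of coprime orders. The scales are realizable on the abstract product $A_1\times A_2$, so $\delta\le b_1b_2$. Therefore
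\[
b_1+b_2-2\delta-b_1(1-\delta)\ge b_2(1-b_1)^2\ge0.
\]
As $b_1\ge1/|A_1|$, we get $\Pr(g\in D)\ge\delta+\omega(1-\delta)/|A_1|$. So it suffices to find such a pair with
\begin{equation}\label{pair}
m\cdot\min(|A_1|,|A_2|)\le\omega q^\nu.
\end{equation}

For inner $\tau$, take maximal tori of $X^F$ of the following orders, where $\epsilon=\pm1$.
\[
\begin{array}{ll}
A_\ell^\epsilon&(q^{\ell+1}-\epsilon^{\ell+1})/(q-\epsilon),\quad q^\ell-\epsilon^\ell\\
B_\ell,\ C_\ell,\ E_7&q^\ell\pm1\\
D_\ell^+,\ \ell\text{ even}&(q^{\ell-1}\pm1)(q\pm1)\\
\text{other }D_\ell^\epsilon&q^\ell-\epsilon,\quad(q^{\ell-1}+1)(q+\epsilon)\\
{}^3D_4&q^4-q^2+1,\quad(q^3+1)(q-1)\\
G_2&q^2\pm q+1\\
{}^2G_2&q^2\pm\sqrt3q+1\\
F_4&q^4-q^2+1,\quad q^4+1\\
{}^2F_4&q^4\pm\sqrt2q^3+q^2\pm\sqrt2q+1\\
E_6^\epsilon&q^6+\epsilon q^3+1,\quad(q^4-q^2+1)(q^2+\epsilon q+1)\\
E_8&\Phi_{15}(q),\quad\Phi_{30}(q)
\end{array}
\]
In each line the greatest common divisor is $|Z(X^F)|$, so the images in $S$ have coprime orders. The smaller image has order at most $q^\ell$, and we may take $\omega=1/h$. Now $q^{\nu-\ell}\ge mh$, except in type $A_3$ with $q=3$. There the smaller image has order at most $13$, and \eqref{pair} still holds.

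For $r_0=2$, take $w=1$ and the longest element. They give the $\pi$-parts of $(q\pm1)^{\ell_1}$, where $\ell_1$ is the rank of $W_1$. Then \eqref{pair} follows from $m|W_1|((q+1)/4)^{\ell_1}\le q^\nu$, which holds for odd $q$ in types $A_\ell$ $(\ell\ge2)$, $D_\ell$ and $E_6$. For $r_0=3$, use the orders $q^2\pm q+1$, with $\omega=\frac16$.

{\bf Case 2.} $D\subseteq\{U_p<\varepsilon\}$.

Put $M=q^\nu/m$, except that $M=q^\nu/\max(m,16)$ if $q=2$. Let $x$ be a semisimple automorphism of $X$ commuting with $F$ and acting non-trivially on $S$. The group $C_X(x)$ is connected and reductive \cite{St}. Let it have rank $\ell_x$, Weyl group $W_x$ and $\nu_x$ positive roots. Put
\[
H=C_S(x),\qquad\gamma(x)=\min(M,q^{\nu-\nu_x}).
\]
The order of $H$ divides $|C_X(x)^F|$. For $r\ne p$, a Sylow $r$-subgroup of $C_X(x)^F$ normalizes an $F$-stable maximal torus \cite[II.5.19]{SS}. So
\begin{equation}\label{cent}
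|H|_r\le(q+1)^{\ell_x}|W_x|_r,\qquad|W_x|\le2^{\nu_x}.
\end{equation}

Passing from $S$ to $H$ multiplies the weights at $p$ by at least $\gamma(x)$, capped at $1$. Indeed, the factor is at least $q^{\nu-\nu_x}$, unless the preimage of $H$ in $K$ has a Sylow $p$-subgroup which is quaternion, or cyclic of order greater than $p$. In that event a factor $p$ may be lost. It occurs only if $q=2$ and $|H|_2\le8$, or if $p\mid|Z|$ and $|H|_p=q\in\{3,4\}$. In these cases $M\le q^{\nu-\nu_x}/p$.

Let $y$ be random in $H$, or in a coset of $H$ of $\pi'$-order. Let $D'\subseteq\{U_p<\varepsilon\}$ be a down-set in the coordinates other than $r$. Applying Theorem \ref{gen} and rescaling $U_p$, we get
\begin{equation}\label{gain}
\Pr(y_r=1,\ y\in D')\ge\frac{\gamma(x)}{|H|_r}\vol D'.
\end{equation}
If also $D'\subseteq\{U_t<1/|S|_t\}$ for another prime $t$, rescaling $U_t$ gives a further factor $|S:H|_t$.

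(a) Suppose that $\tau$ is outer. Count the $g$ whose $r_0$-part is conjugate to a given $r_0$-element $x\in C$. By \eqref{gain}, it suffices to find $x$ with $\gamma(x)\ge|H|_{r_0}$. If $r_0=3$, any $x$ works, since $\nu_x\le6$ and $|H|_3\le3(q+1)^2$.

Let $r_0=2$. Take $w$ trivial or longest, so that $F$ fixes all elements $u$ with $u^4=1$ in the $t_w$-fixed subtorus of the corresponding maximal torus of $X$. Let $x_0$ be a $2$-element of $T_w^Ft_w\cap C$, and put $x=ux_0$ with $u$ random.

Let $\nu_1$ be the number of orbits $O$ of the graph automorphism on the positive roots. Each orbit contributes at most $1$ to $\nu_x$, and only for one value of $\alpha(u)^{|O|}$, where $\alpha\in O$. This character of $u$ is non-trivial. So some $x$ has $\nu_x\le n_1=\lfloor\nu_1/2\rfloor$. The values of $\nu_1$ are $\ell_1^2+\ell_1$ for $A_{2\ell_1}$, $\ell_1^2$ for $A_{2\ell_1-1}$ and $D_{\ell_1+1}$, and $24$ for $E_6$. Hence $n_1\ge\ell_1$, $\nu\ge2n_1+\ell_1$ and $m\le q^{n_1}$. As $q\ge3$,
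\[
\gamma(x)\ge q^{n_1+\ell_1}\ge2^{n_1}(q+1)^{\ell_1}\ge|H|_2.
\]

(b) Suppose that $\tau$ is inner. Call $r\in\pi\setminus\{p\}$ \emph{absent} if $D\subseteq\{U_r<1/|S|_r\}$. We show that every such $r$ is absent.

An $r$-element $x\ne1$ of $S$ lies in an $F$-stable maximal torus, so it commutes with an element of $C$. Apply \eqref{gain} to the set of these elements, and to the slice of $D$ at $U_r=\lambda_r(x)$. This bounds the probability that $g\in D$ and $g_r$ is $S$-conjugate to $x$. Suppose that each member of the scale at $r$, of weight $w$ say, satisfies
\begin{equation}\label{supply}
\sum_x\frac{\gamma(x)}{|C_S(x)|_r}\ge w-\frac1{|S|_r}.
\end{equation}
Here $x$ runs over the classes of non-trivial $r$-elements allowed by that member, and we include $w=1$. The slices decrease, so partial summation gives
\[
\Pr(g\in D,\ g_r\ne1)\ge\vol(D\cap\{U_r\ge1/|S|_r\}).
\]
By minimality of $D$, the prime $r$ is then absent. We check \eqref{supply} in four situations.

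\emph{A Sylow $r$-subgroup of $X^F$ lies in an $F$-stable maximal torus.} This includes all $r\nmid|W|$. Let $R$ be its image in $S$. At most $|W:W_x|$ elements of $R$ are conjugate to $x$. Also $|W:W_x|\le2^{\nu-\nu_x}$, since a chamber of $W$ inside a given chamber of $W_x$ is determined by the signs of the other positive roots. We have $M\ge|W|$, except in types $A_4$ and $C_3$ with $q=2$, where $M\ge32>|R|$. So $\gamma(x)\ge|x^S\cap R|$, and Lemma \ref{mono} gives \eqref{supply}. From now on $r$ is not such a prime.

\emph{$S$ is a Suzuki or Ree group.} Then $r=2$ in type ${}^2G_2$, with $|S|_2=8$, or $r=3$ in type ${}^2F_4$, with $|S|_3\le3(q^2+1)^2$. Any $x$ of order $r$ has $\gamma(x)\ge q^3$, respectively $\gamma(x)\ge q^8$. This is at least $|S|_r$.

\emph{$r\nmid q^2-1$.} Then $r\ge5$ and $\ell\ge4$, and type $A_4$ with $q=2$ has already been covered. Let $x\in X^F$ have order $r$. In classical types its eigenvalues are closed under $\xi\mapsto\xi^{\pm q}$ for a suitable sign. So it has at least three distinct non-trivial eigenvalues, and at least four in types $B$, $C$, $D$. If it has only three eigenvalues in all, their multiplicities are equal. It follows that $\nu-\nu_x\ge3\ell-3$. In types $E_6,E_7,E_8$ this holds for every proper subsystem. Since $|W|_r\le5^{\ell/4}$, we get $\gamma(x)\ge(q+1)^\ell5^{\ell/4}\ge|S|_r$.

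\emph{$r\mid q^2-1$.} Put $b=r$ if $r$ is odd, and $b=4$ if $r=2$. Let $q\equiv\epsilon\pmod b$ with $\epsilon=\pm1$. Choose a maximal torus of $X$ on whose cocharacters $F$ acts as $\epsilon q$ times a diagram automorphism. Evaluating the cocharacters fixed by that diagram automorphism at a primitive $b$-th root of unity gives a subgroup $A\le X^F$.

Every root takes $b$ values on $A$, except that for $b=4$ some $\ell'$ positive roots take only two. Here $\ell'=\ell$ in type $C_\ell$, $\ell'\le\lceil\ell/2\rceil$ in type $A_\ell$, and $\ell'=0$ otherwise. Averaging over $A$, which contains $1$, we find $x\in A$ with $\nu_x<\nu/r$ for odd $r$, and with $\nu_x<(\nu+\ell')/4$ for $r=2$. Let $n_0$ be the largest integer below this bound. By \eqref{cent}, $\gamma(x)\ge|H|_r$ provided that
\[
\min(M,q^{\nu-n_0})\ge(q+1)^\ell\min(|W|_r,2^{n_0}).
\]
Substitution shows that this holds apart from the following cases, for which we list the two sides.
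\[
\begin{array}{c|cccccc}
(X,q)&(A_4,2)&(A_5,2)&(C_3,2)&(A_3,3)&(C_2,3)&(A_2,4)\\\hline
\text{left}&64&2048&32&81&9&16\\
\text{right}&243&2187&81&128&32&25
\end{array}
\]
In these groups the largest prime divisor $t\ge5$ of $|S|$ is already known to be absent, and $S$ has no element of order $rt$. The further factor $|S:H|_t\ge5$ in \eqref{gain} makes up the difference.

The class of $x$ therefore gives what is needed for all $a\ge1$ if $r$ is odd, and for all $a\ge2$ if $r=2$. For $r=2$ and $a=1$ we have $w\le4/|S|_2$. Any allowed class of involutions then suffices, as $\gamma\ge3$.

So all primes of $\pi\setminus\{p\}$ are absent, and $\vol D=w/|S|_{\pi\setminus\{p\}}$ for a member $(E,w)$ at $p$. We need at least $wq^\nu|S|_{\pi'}$ elements $g\in E$ for which $g_\pi$ is a $p$-element. If $C=S$, a Sylow $p$-subgroup supplies them. If $C\ne S$, their number is a positive multiple of $|S|_{\pi'}$, by Theorem \ref{frob}.

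It remains to show that this number is divisible by $wq^\nu$ when $a\ge1$. Count in the corresponding coset of $K/Z_{p'}$, according to the class of $y=g_{p'}$. Such a $y$ induces a non-trivial semisimple automorphism, so $p$ divides its class size. By Theorem \ref{frob} in its centralizer, each class contributes a multiple of $p^{a+1}$. Dividing by $|Z|_p$ gives a multiple of $wq^\nu$. Hence \eqref{H} holds, a final contradiction.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{alt}--\ref{lie} and the classification, Proposition \ref{simple} holds. Proposition \ref{red} gives Theorem \ref{gen}, which we apply with $Z=1$. From each $U_p$ produce a random element of $P^*$ whose order is at most $p^a$ exactly when $U_p<w_a(P)$. Choose the components at primes outside $\pi$ independently. This couples random elements $x\in C$ and $y\in N^*$ with $o(x)_\pi\mid o(y)$. The coupling is a multiple of a doubly stochastic matrix, so its support contains a bijection.
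\end{proof}

\begin{rem}\label{reg}
If $N$ is $p$-solvable and $P$ is regular, we may also take $P^*=P$. Indeed, $\{x\in P:x^{p^a}=1\}$ is then a subgroup and all chief factors of order divisible by $p$ are abelian. So Case 1 of Proposition \ref{red} applies. In particular, Question \ref{q} has a positive answer for solvable groups with regular Sylow subgroups.
\end{rem}

\section{Some applications}

The coset statement extends the theorem of Cameron and Dey \cite{CD} from abelian kernels to kernels with abelian Sylow subgroups.

\begin{cor}
If $N$ is a normal Hall subgroup of $G$, then $G\preceq N^*\times G/N$.
\end{cor}

\begin{proof}
Let $\pi_0$ be the set of prime divisors of $|N|$. Then $o(x)=o(x)_{\pi_0}\,o(xN)$ for all $x\in G$. Apply Theorem \ref{main} to each coset of $N$.
\end{proof}

Let $c(G)$ be the number of cyclic subgroups of $G$.

\begin{cor}
Let $\phi$ be a real function with $\phi(d)\le\phi(d')$ whenever $d\mid d'$. Then $\sum_{x\in G}\phi(o(x))\le\sum_{y\in G^*}\phi(o(y))$. In particular,
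\[
\psi(G)\le\prod_i\psi(P_i^*)\qquad\text{and}\qquad c(G)\ge\prod_ic(P_i^*).
\]
\end{cor}

\begin{proof}
Sum along the bijection. For the last two inequalities take $\phi(d)=d$ and $\phi(d)=-1/\varphi(d)$, where $\varphi$ is Euler's function.
\end{proof}

Finally, non-abelian Sylow subgroups cannot always be kept. The relation $\preceq$ for central products and extraspecial groups is also studied by Lazorec \cite{Laz}, and we claim no priority for the following example.

\begin{prop}\label{ex}
Question \ref{q} has a negative answer for the central product $G={\rm SL}_2(3)\circ Q_8$ of order $96$.
\end{prop}

\begin{proof}
The Sylow $2$-subgroup $P=Q_8\circ Q_8$ is normal, and $x^2=1$ has $20$ solutions in it. There are eight elements of order $3$, and the centralizer in $P$ of each is $Q_8$. So $x^6=1$ has $20+8\cdot2=36$ solutions in $G$. It has $60$ solutions in $P\times C_3$, and $G\preceq P\times C_3$ would require at least as many in $G$.
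\end{proof}

We do not know whether $p$-solvability can be dropped from Remark \ref{reg}.

\end{document}
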